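\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\p{\partial}
\def\R{\mathbb R}
\def\O{\Omega}
\def\e{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{The sharp threshold for global stability and pattern formation in a chemotaxis system with singular sensitivity and logistic source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the chemotaxis system
\[
u_t=\Delta u-\chi\nabla\cdot\Big(\frac uv\nabla v\Big)+u(a-bu),\qquad \tau v_t=\Delta v-\mu v+\nu u
\]
with Neumann boundary conditions on a smooth bounded domain $\O\subset\R^N$, where $\tau\ge0$ and the other constants are positive. We show that its threshold for pattern formation is $\chi=1+a/\mu$. If $\chi\le1+a/\mu$, then no domain in any dimension carries a non-constant positive stationary solution. If in addition $(1-\tau)a\le2\mu$, which is no restriction in the fully parabolic case $\tau=1$, then the system has a Lyapunov functional and every global positive solution converges to $(\frac ab,\frac\nu\mu\frac ab)$. For every $\chi>1+a/\mu$ and $N\ge2$ we construct a domain with a non-constant positive stationary solution, and we do the same for $N=1$ when $a\ge200\mu$. Finally, for $\tau=0$ on an interval of length $L$ with $aL^2\le1$ and $\mu L^2\le1$, we prove that the constant solution attracts all positive solutions up to and including the first bifurcation value of $\chi$. This proves a conjecture of Kurt, Shen and Xue.
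\end{abstract}

\noindent{\bf Keywords}: Chemotaxis, singular sensitivity, logistic source, Lyapunov functional, global stability, stationary solutions.

\medskip

\noindent{\bf Mathematics Subject Classification.} 35B35, 35B36, 35B40, 35Q92, 92C17.

\section{Introduction}

This paper asks how strong chemotaxis must be in order to sustain spatial patterns in the following system with singular sensitivity and logistic source,
\begin{equation}
\label{main-eq}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(\frac uv\nabla v)+u(a-bu), & x\in\O,\\
\tau v_t=\Delta v-\mu v+\nu u, & x\in\O,\\
\frac{\p u}{\p n}=\frac{\p v}{\p n}=0, & x\in\p\O.
\end{cases}
\end{equation}
Here $\O\subset\R^N$ is a smooth bounded domain, $u$ is the density of a cell population, and $v$ is the concentration of a signal which the cells secrete at rate $\nu>0$ and which decays at rate $\mu>0$. The constants $a,b>0$ describe growth and crowding, and $\chi>0$ measures the attraction. The system is parabolic-elliptic for $\tau=0$ and fully parabolic for $\tau>0$. Its positive constant solution is
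\[
(u_*,v_*)=\Big(\frac ab,\frac\nu\mu\frac ab\Big).
\]

Models of this kind go back to Keller and Segel \cite{KS1,KS2}, and the sensitivity $\chi/v$ expresses the Weber--Fechner law. Its combination with a logistic source causes a particular difficulty. The mass of $u$ is not conserved, so $v$ has no obvious lower bound, and the sensitivity has no obvious upper bound.

For $N=2$, all solutions are global. This is due to Aida, Osaki, Tsujikawa, Yagi and Mimura \cite{Aida} in the fully parabolic case, and to Fujie, Winkler and Yokota \cite{FWY} for $\tau=0$. Under the condition
\begin{equation}
\label{FWY-cond}
a>\begin{cases}\mu\chi^2/4 &\text{if } 0<\chi\le2,\\ \mu(\chi-1)&\text{if }\chi>2,\end{cases}
\end{equation}
they are bounded, see \cite{FWY} for $\tau=0$ and Zhao and Zheng \cite{ZZ} for $\tau=1$. For $\tau=0$ and general $N$, Kurt and Shen \cite{KuSh1,KuSh2} obtained boundedness and persistence when $a$ is large compared with $\chi$ and the initial density is not too small.

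Less is known about convergence. For $\tau=0$, $N=2$ and $\mu=\nu=1$, Cao, Wang and Yu \cite{CWY} proved convergence to $(u_*,v_*)$ if
\begin{equation}
\label{CWY-cond}
a>2(\sqrt{\chi+1}-1)^2+C_\O\chi^2
\end{equation}
and $\int_\O u_0^{-1}$ is below a certain bound. Other sufficient conditions for stabilization were given by Zheng, Mu, Willie and Hu \cite{ZMWH} for the planar fully parabolic system, and by Chen, Ruau and Shen \cite{CRS2} for a related family of parabolic-elliptic systems.

In the opposite direction, Kurt, Shen and Xue \cite{KSX} studied \eqref{main-eq} with $\tau=0$ on $\O=(0,L)$ (see also \cite{CRS3}). They showed that $(u_*,v_*)$ loses its local stability at
\begin{equation}
\label{chi-star}
\chi^*=\inf_{k\ge1}\frac{(\mu L^2+k^2\pi^2)(aL^2+k^2\pi^2)}{\mu k^2\pi^2L^2}\ \ge\ \Big(1+\sqrt{a/\mu}\Big)^2,
\end{equation}
and that the resulting bifurcation can be subcritical. Thus linearization does not decide global stability. For $a=b=\mu=\nu=L=1$ the bifurcation is supercritical, and they conjectured on numerical grounds that $(u_*,v_*)$ is globally stable for all $\chi<\chi^*\approx11.97$ (see \cite[Remark 2.2(2) and Section 6.2]{KSX}).

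Two questions arise. For exactly which parameters does the logistic source suppress patterns, whatever the domain and the initial data? And when is the linear threshold $\chi^*$ also the global one? Our answers are as follows.

\begin{itemize}
\item[(i)] {\it If $\chi\le1+a/\mu$, then $(u_*,v_*)$ is the only positive stationary solution of \eqref{main-eq}, for every $N$ and every $\O$} (see Theorem \ref{liouville-thm}).

\item[(ii)] {\it Suppose that
\begin{equation}
\label{H}
\chi\le\min\Big\{1+\frac a\mu,\ 2+\frac{(1+\tau)a}{2\mu}\Big\}.
\end{equation}
Then \eqref{main-eq} has a Lyapunov functional, and every global positive solution converges to $(u_*,v_*)$. The convergence is in $L^1(\O)$ for all $N$ and uniform for $N\le3$} (see Theorems \ref{lyapunov-thm} and \ref{global-thm}). Condition \eqref{H} reduces to $\chi\le1+a/\mu$ whenever $(1-\tau)a\le2\mu$, and so for all parameters when $\tau\ge1$.

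\item[(iii)] {\it The value $1+a/\mu$ is sharp. If $\chi>1+a/\mu$ and $N\ge2$, some domain in $\R^N$ carries a non-constant positive stationary solution. If $a\ge200\mu$, so does some interval} (see Theorem \ref{existence-thm} and Corollary \ref{sharp-cor}).

\item[(iv)] {\it Let $\tau=0$, $\O=(0,L)$, $aL^2\le1$ and $\mu L^2\le1$. Then every positive solution converges to $(u_*,v_*)$ for all $\chi\le\chi^*$. In particular, the conjecture of \cite{KSX} is true} (see Theorem \ref{short-thm}).
\end{itemize}

The Lyapunov functional in (ii) is built around $\int_\O u^{-p}v^{-r}$. Integrals of products of powers of $u$ and $v$ were used by Winkler \cite{Win11} to prove global existence, and in \cite{FWY,ZZ} to bound the mass from below. We choose the exponents, and add the mass of $u$ and a quadratic polynomial in $v$, in such a way that the sum is monotone. No lower bound for $v$ enters this computation. For $p=0$ the functional contains the entropy $\int_\O(u-\ln u)$, which is familiar from systems with regular sensitivity (see \cite{HZ}). The domains in (iii) are dumbbells, as in the work of Matano \cite{Mat} and of Hale and Vegas \cite{HV} on bistable equations. On intervals we use shooting. The proof of (iv) rests on a nonlinear improvement of Wirtinger's inequality.

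We add some comments on the meaning and the limits of these results.

\begin{itemize}
\item[(a)] The threshold has a simple interpretation. Where cells are rare and the signal is supplied from elsewhere, $\Delta v\approx\mu v$, and a density proportional to $v$ grows at the rate $a-\mu(\chi-1)$. When this rate is negative, a populated region can keep a neighboring region almost empty. Our solutions on dumbbells are of this type.

\item[(b)] Since $\chi-1\le\chi^2/4$, the boundedness condition \eqref{FWY-cond} implies $\chi<1+a/\mu$. For $\chi\ge2$ its borderline is exactly the threshold for pattern formation. The threshold lies below every bifurcation value by at least $2\sqrt{a/\mu}$, so a local analysis cannot detect it.

\item[(c)] If $\tau<1$ and $a>2\mu/(1-\tau)$, the stationary problem is settled by (i) and (iii), but we prove convergence only under \eqref{H}. This condition is within a factor of two of the necessary one. We do not know whether persistent oscillations exist in the remaining range. Nor do we determine the threshold among intervals alone when $a<200\mu$, or address global existence for $N\ge3$.
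\end{itemize}

Section 2 constructs the Lyapunov functional and proves (i). Section 3 deduces global stability. Section 4 contains the construction of patterns above the threshold, and section 5 treats short intervals.

\section{A Lyapunov functional and nonexistence of non-constant stationary solutions}

In this section, we construct the Lyapunov functional. Throughout the paper the initial data satisfy $0\le u_0\in C(\bar\O)$, $u_0\not\equiv0$ and, if $\tau>0$, $v_0\in W^{1,\infty}(\O)$ with $\inf v_0>0$. There is a unique maximal classical solution, which we call a {\it positive solution}. It satisfies $u,v>0$ on $\bar\O$ for $t>0$, and it can be continued as long as $u$ and $1/v$ are bounded (see \cite{Aida,FWY,ZZ}). We write $\av f$ for the mean of $f$ over $\O$, $\|\cdot\|_m$ for the norm of $L^m(\O)$, and
\[
q=\frac uv,\qquad \xi=\frac{\nabla u}u,\qquad z=\frac{\nabla v}v .
\]

In sections 2--4, all proofs use the variables $u/u_*$, $v/v_*$, $\sqrt\mu\,x$, $\mu t$, and we write $a$ for $a/\mu$. Then \eqref{main-eq} and \eqref{H} become
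\begin{equation}
\label{norm-eq}
u_t=\nabla\cdot\big(u(\xi-\chi z)\big)+au(1-u),\qquad \tau v_t=\Delta v-v+u,
\end{equation}
with Neumann conditions, and
\begin{equation}
\label{H-norm}
a\ge\max\Big\{\chi-1,\ \frac{2(\chi-2)}{1+\tau}\Big\}.
\end{equation}
Assume \eqref{H-norm} and put
\begin{equation}
\label{exponents}
y=\frac{|\chi-1|-1}{1+\tau},\qquad p=\frac y{a-y},\qquad r=\tau ap,\qquad s=\max\{-p,0\}.
\end{equation}
Since $a>0$, $a\ge2y$ and $1+\tau y>0$, we have
\begin{equation}
\label{p-range}
-1<p\le1,\qquad \theta:=1+p+r=\frac{a(1+\tau y)}{a-y}>0 .
\end{equation}
Let $\Psi=u^{-p}v^{-r}$ and
\begin{equation}
\label{E-def}
E=\int_\O\Big[\frac{\Psi-1}p+u+\tau a\Big(sv+\frac{1-s}2v^2\Big)\Big],
\end{equation}
where $(\Psi-1)/p$ means $-\ln u-\tau a\ln v$ if $p=0$. Finally, let $\omega(v)=\min\{v,|v-1|,1\}$.

\begin{theorem}[Lyapunov functional]
\label{lyapunov-thm}
Assume \eqref{H-norm}. There is $c=c(a,\chi,\tau)>0$ such that every positive solution of \eqref{norm-eq} satisfies
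\begin{equation}
\label{dissipation}
\mathcal D:=-\frac{dE}{dt}\ge c\int_\O\big[|\nabla v|^2+(u-v)^2+\omega(v)^2\big]\quad\text{for }t>0.
\end{equation}
\end{theorem}

\begin{theorem}[Nonexistence of patterns]
\label{liouville-thm}
If $\chi\le1+a/\mu$, then $(u_*,v_*)$ is the only positive stationary solution of \eqref{main-eq}.
\end{theorem}

We begin with a pointwise estimate for
\[
R=u^{1-p}v^{-r}\Big(1-\frac1v\Big)+u-u^2+\big(s+(1-s)v\big)(u-v).
\]

\begin{lemma}
\label{R-lm}
For all $u,v>0$,
\begin{equation}
\label{R-est}
-R\ge\begin{cases}
\frac34(u-v)^2+u^{1-p}\,(v-1)^2/v&\text{if }p\ge0,\\[2pt]
(1-s)(u-v)^2+uq^s(v-1)(1-v^{-\theta})&\text{if }p<0.
\end{cases}
\end{equation}
In both cases $-R\ge c[(u-v)^2+\omega(v)^2]$ for some $c>0$.
\end{lemma}

\begin{proof}
First, let $p\ge0$. Then $s=0$ and $r\ge0$, so $v^{-r}(1-1/v)\le1-1/v$. Hence
\[
R\le-(u-v)^2+(v-1)(u^{1-p}-u)-u^{1-p}\frac{(v-1)^2}v .
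\]
Since $0\le p\le1$, we have $u^{1-p}-u=\vartheta(1-u)$ with $\vartheta\in[0,1]$. Moreover $(v-1)(1-u)\le\frac14(u-v)^2$. This gives the first line of \eqref{R-est}.

Next, let $p=-s<0$. Substituting $u=qv$, we get
\[
R=-uq^s(v-1)(1-v^{-\theta})+v^2\big[q^{1+s}-q^2+(1-s)(q-1)\big]-v\big[q^{1+s}-1-(1+s)(q-1)\big].
\]
The last bracket is nonnegative by convexity. By Young's inequality $q^{1+s}\le sq^2+(1-s)q$, so the first bracket is at most $-(1-s)(q-1)^2$. This gives the second line.

Finally, if $u\le v/2$, then $(u-v)^2\ge\omega(v)^2/4$. If $u>v/2$, the second term in \eqref{R-est} is at least $\frac12v^{-p}(v-1)^2$ or $\frac14v(v-1)(1-v^{-\theta})$, respectively. Both are bounded below by a positive multiple of $\omega(v)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lyapunov-thm}]
Since $r=\tau ap$, we have, also when $p=0$ or $\tau=0$,
\[
\frac d{dt}\int_\O\frac{\Psi-1}p=-\int_\O\frac\Psi uu_t-a\int_\O\frac\Psi v(\Delta v-v+u)
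=-\int_\O\Psi\mathcal Q+a\int_\O\Psi u\Big(1-\frac1v\Big),
\]
where integration by parts gives
\[
\mathcal Q=\big((p+1)\xi+rz\big)\cdot(\xi-\chi z)+a\big(p\xi+(r+1)z\big)\cdot z .
\]
Now integrate the first equation of \eqref{norm-eq}, test the second with $a(s+(1-s)v)$, and add the three identities. We obtain
\begin{equation}
\label{D-identity}
\mathcal D=\int_\O\Psi\mathcal Q+a(1-s)\int_\O|\nabla v|^2-a\int_\O R .
\end{equation}
By Lemma \ref{R-lm}, it remains to show that $\mathcal Q\ge0$. From $ap/(p+1)=y$ and $a/(p+1)=a-y$ we find
\begin{equation}
\label{Q-eq}
\frac{\mathcal Q}{p+1}=|\xi|^2+\big((1+\tau)y-\chi\big)\,\xi\cdot z+\big(a(1+\tau y)-y(1+\tau\chi)\big)|z|^2 .
\end{equation}
If $\chi\ge1$, then $(1+\tau)y=\chi-2$, and the right side equals
\[
|\xi-z|^2+(a+1-\chi)(1+\tau y)|z|^2\ge0 .
\]
If $\chi<1$, then $(1+\tau)y=-\chi$, and the coefficient of $|z|^2$ is at least $\chi(1+\tau\chi)/(1+\tau)\ge\chi^2$. The right side is then at least $|\xi-\chi z|^2$.
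\end{proof}

\begin{proof}[Proof of Theorem \ref{liouville-thm}]
Stationary solutions do not depend on $\tau$, so we may take $\tau=1$. Then \eqref{H-norm} holds. A stationary solution has $\mathcal D=0$, and \eqref{dissipation} gives $u=v=1$.
\end{proof}

\begin{remark}
\label{CWY-rk}
For $\tau=0$ one may also take $y=(\sqrt{\chi+1}-1)^2$ in \eqref{exponents}. The right side of \eqref{Q-eq} is then $|\xi-\sqrt y\,z|^2+(a-2y)|z|^2$, and \eqref{p-range} holds if $a\ge2y$. Nothing else about $y$ is used. Hence for $\tau=0$, Theorems \ref{lyapunov-thm} and \ref{global-thm} also hold when $a\ge2\mu(\sqrt{\chi+1}-1)^2$ in the original variables. This removes the term $C_\O\chi^2$ from \eqref{CWY-cond}, together with the restriction on the initial data.
\end{remark}

\section{Global stability of the positive constant solution}

In this section, we pass from the Lyapunov functional to convergence.

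\begin{theorem}[Global stability]
\label{global-thm}
Assume \eqref{H}.
\begin{itemize}
\item[(1)] For every $N\ge1$, every global positive solution of \eqref{main-eq} satisfies
\[
\lim_{t\to\infty}\big(\|u-u_*\|_1+\|v-v_*\|_1\big)=0,\qquad
\int_1^\infty\big(\|u-u_*\|_2^2+\|v-v_*\|_{H^2}^2\big)dt<\infty .
\]
\item[(2)] If $N\le3$, the convergence is uniform on $\bar\O$.
\item[(3)] If $N\le2$, every positive solution is global, and hence converges uniformly to $(u_*,v_*)$.
\end{itemize}
\end{theorem}

We first collect some elementary facts about \eqref{norm-eq}, valid for all parameters. Integration gives
\begin{equation}
\label{mass-eq}
\frac d{dt}\av u=a\av u(1-\av u)-a\av{(u-\av u)^2},\qquad \tau\frac d{dt}\av v=\av u-\av v .
\end{equation}
So $\av u$ and $\av v$ are bounded. Testing the two equations with $1/u$ and $\chi^2/(4v)$ gives
\begin{equation}
\label{log-eq}
\frac d{dt}\Big\langle\ln u+\frac{\tau\chi^2}4\ln v\Big\rangle
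=\Big\langle\Big|\xi-\frac\chi2z\Big|^2\Big\rangle+a(1-\av u)+\frac{\chi^2}4(\av q-1)\ge a(1-\av u)-\frac{\chi^2}4 .
\end{equation}
We also use the following consequence of Moser iteration and parabolic H\"older estimates (see \cite{LSU}).

\smallskip
\noindent{\bf (P)} {\it If $N\le3$ and $\|z\|_4$ is bounded on $(t_0,T)$, where $T\le\infty$, then $u$ is bounded in $C^\gamma(\bar\O)$ on $(t_1,T)$ for some $\gamma>0$ and each $t_1>t_0$.}
\smallskip

The next two lemmas do not require \eqref{H}. The first is known for $N=2$ (see \cite{Aida,FWY}), and we include a proof that covers all our cases.

\begin{lemma}
\label{exist-lm}
If $N\le2$, every positive solution is global.
\end{lemma}

\begin{proof}
Suppose that the maximal time $T$ is finite, and work on $(T/2,T)$. There $v$ is bounded below. For $\tau>0$ this follows by comparison. For $\tau=0$ it follows from \eqref{log-eq}, Jensen's inequality and the positivity of the Green function. By \eqref{mass-eq}, $\|u\|_2^2$ is integrable in time, and hence so is $\|v\|_{H^2}^2$. Moreover,
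\[
3\int_\O|z|^4=\int_\O v^{-3}\,\nabla\cdot(|\nabla v|^2\nabla v)\le C\|z\|_4^2\|v\|_{H^2},
\]
so $\|z\|_4^4$ is integrable. Testing the first equation with $u$ and using $\|u\|_4^2\le C\|u\|_2\|u\|_{H^1}$, we get $\frac d{dt}\|u\|_2^2\le C(1+\|z\|_4^4)\|u\|_2^2$. Thus $\|u\|_2$ is bounded, and then so is $\|z\|_4$. By (P) the solution extends beyond $T$, a contradiction.
\end{proof}

\begin{lemma}
\label{uniform-lm}
Let $N\le3$. If a global positive solution of \eqref{norm-eq} satisfies
\[
\int_t^{t+1}\big(\|u-1\|_2^2+\|v-1\|_{H^2}^2\big)\to0\quad\text{as }t\to\infty,
\]
then $(u,v)\to(1,1)$ uniformly.
\end{lemma}

\begin{proof}
Let $\Lambda=\|u-1\|_2+\|v-1\|_{W^{1,4}}$, and recall that $H^2\subset W^{1,4}\subset L^\infty$. As long as $\Lambda$ is below a small constant, we have $v\ge\frac12$ and $\|uz\|_{4/3}+\|u(1-u)\|_1\le C\Lambda$. The variation of constants formula and the smoothing estimates for the Neumann heat semigroup (see \cite[Lemma 1.3]{Win10}) then give
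\[
\Lambda(t)\le C\Lambda(t_0)+C\int_{t_0}^t(t-t')^{-7/8}\Lambda(t')\,dt',\qquad t_0\le t\le t_0+2 .
\]
For $\tau=0$ we use here that $\|v-1\|_{W^{1,4}}\le C\|u-1\|_2$. By the singular Gronwall inequality \cite[Lemma 7.1.1]{Hen} and continuity, $\Lambda\le C\Lambda(t_0)$ on $[t_0,t_0+2]$ whenever $\Lambda(t_0)$ is small. By assumption $\min_{[t,t+1]}\Lambda\to0$, so $\Lambda(t)\to0$. Now (P) and interpolation finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global-thm}]
Parts (2) and (3) follow from (1) and the two lemmas. We prove (1) in three steps.

\smallskip
{\it Step 1. The mean $\av u$ tends to $0$ or to $1$.} If $p\ge0$, then $(\Psi-1)/p\ge-\ln u-\tau a\ln v$, and Jensen's inequality gives
\begin{equation}
\label{E-lower}
E\ge-|\O|\big(\ln\av u+\tau a\ln\av v\big).
\end{equation}
If $p<0$, then $|p|+|r|<1$ by \eqref{p-range}, and H\"older's inequality gives
\begin{equation}
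\label{Psi-upper}
\av\Psi\le\av u^{|p|}\av v^{|r|}.
\end{equation}
In both cases $E$ is bounded below, so $\mathcal D\in L^1(1,\infty)$. Since $\omega$ is Lipschitz, \eqref{dissipation} and Poincar\'e's inequality yield
\begin{equation}
\label{integrable}
\|u-\av u\|_2^2+\|v-\av u\|_{H^1}^2+\omega(\av u)^2\le C\mathcal D .
\end{equation}
By \eqref{mass-eq}, $\av u$ is therefore uniformly continuous on $[1,\infty)$, and so $\omega(\av u)\to0$. Thus $\av u$ and $\av v$ have a common limit, which is $0$ or $1$.

\smallskip
{\it Step 2. The limit is not $0$.} Suppose that it is. For $p\ge0$, \eqref{E-lower} gives $E\to\infty$, which is impossible. So let $p=-s<0$, and put $\mathcal E=E-|\O|/s$. By \eqref{Psi-upper}, $\liminf_{t\to\infty}\mathcal E\ge0$. Since $\mathcal E$ is nonincreasing,
\begin{equation}
\label{calE}
0\le\mathcal E\le C_0\int_\O(u+v+v^2).
\end{equation}
We claim that for every $\e\in(0,1)$,
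\begin{equation}
\label{claim}
\int_\O(u+v^2)\le\e\Big(\int_\O v+\mathcal D\Big)\quad\text{for all large }t .
\end{equation}
Indeed, by \eqref{R-est} there is $\delta\in(0,\e)$ such that $u\le\e|R|$ whenever $v\le\delta$ and $q\ge\e$. So $u+v^2\le2\e v+\e|R|$ where $v\le\delta$. Where $v>\delta$, we have
\[
u+v^2\le\e(u-v)^2+\e^{-1}+v+v^2\le C\e|R|+C_\e(v-\delta/2)_+^2 .
\]
The measure of $\{v>\delta/2\}$ tends to zero. Hence the H\"older and Sobolev inequalities give $\int_\O(v-\delta/2)_+^2\le o(1)\int_\O|\nabla v|^2$. In view of \eqref{D-identity}, this proves \eqref{claim} with $C\e$ in place of $\e$, which suffices.

Let $W=\tau\int_\O v+\sqrt\e\,\mathcal E\ge0$ and $G=\int_\O v+\sqrt\e\,\mathcal D$. By \eqref{mass-eq}, \eqref{calE} and \eqref{claim}, for large $t$,
\[
W'\le-(1-\sqrt\e)G,\qquad W\le(\tau+2C_0\sqrt\e)G,\qquad \int_\O u\le G .
\]
Put $\tau'=\tau+2/\chi^2$. Fixing $\e$ small, we obtain $\int_t^\infty G\le CW(t)\le Ce^{-t/\tau'}$. So there are $t_n\to\infty$ at which $\av u+\av v\le Ce^{-t_n/\tau'}$. On the other hand, \eqref{log-eq} and Jensen's inequality give
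\[
\ln\av u+\frac{\tau\chi^2}4\ln\av v\ge-\frac{\chi^2}4t-C .
\]
At $t=t_n\to\infty$ this forces $1+\tau\chi^2/4\le\tau'\chi^2/4$, which is false.

\smallskip
{\it Step 3. Convergence.} Now $\av u\to1$, and \eqref{integrable} shows that $\|u-1\|_2^2+\|v-1\|_{H^1}^2$ is integrable on $(1,\infty)$. Testing the second equation with $-\Delta v$ shows the same for $\|v-1\|^2_{H^2}$. By the positivity of the Neumann heat kernel, or of the Green function if $\tau=0$, $v$ is bounded below for $t\ge1$. So $\|z\|_2^2$ is integrable as well. The function $F(u)=(u-1)^2/(u+1)$ satisfies $0\le u^2F''\le2$ and $F'(u)u(1-u)\le0$. Therefore
\[
\frac d{dt}\int_\O F(u)\le\int_\O u^2F''(u)\big(\chi\,\xi\cdot z-|\xi|^2\big)\le\frac{\chi^2}2\|z\|_2^2 .
\]
Since $\int_\O F(u)$ is itself integrable in time, it tends to zero. By the Cauchy--Schwarz inequality $\|u-1\|_1\to0$, and the second equation gives $\|v-1\|_1\to0$.
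\end{proof}

\section{Non-constant stationary solutions above the threshold}

In this section, we show that the constant $1+a/\mu$ cannot be increased.

\begin{theorem}[Existence of patterns]
\label{existence-thm}
Let $\chi>1+a/\mu$.
\begin{itemize}
\item[(1)] Let $N\ge2$ and $\e>0$. There are a smooth bounded domain $\O\subset\R^N$, symmetric about $\{x_1=0\}$, and a positive stationary solution of \eqref{main-eq} such that the mean of $u$ is within $\e$ of $u_*$ on $\O\cap\{x_1>0\}$ and less than $\e$ on $\O\cap\{x_1<0\}$.
\item[(2)] If $a\ge200\mu$, there is $L>0$ such that \eqref{main-eq} has a positive stationary solution on $(0,L)$ with $u$ and $v$ strictly increasing.
\end{itemize}
\end{theorem}

Together with Theorems \ref{liouville-thm} and \ref{global-thm}, this gives the following characterization.

\begin{corollary}[Sharp threshold]
\label{sharp-cor}
Let $N\ge2$, or let $N=1$ and $a\ge200\mu$.
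\begin{itemize}
\item[(1)] $(u_*,v_*)$ is the only positive stationary solution on every smooth bounded domain in $\R^N$ if and only if $\chi\le1+a/\mu$.
\item[(2)] Let $(1-\tau)a\le2\mu$, for instance $\tau=1$. Then $(u_*,v_*)$ attracts all global positive solutions on every such domain if and only if $\chi\le1+a/\mu$.
\end{itemize}
\end{corollary}

We use the normalization \eqref{norm-eq} and put $k=\chi-1>a$. Since $\nabla u-\chi uz=v\nabla q-kq\nabla v$, the stationary problem is equivalent to the Neumann problem for
\begin{equation}
\label{vq-eq}
\begin{cases}
-\Delta v=g(v,q):=v(q-1),\\
-\nabla\cdot(v^{1-k}\nabla q)=f(v,q):=v^{1-k}q\big(a-k+q(k-av)\big).
\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{existence-thm}(1)]
{\it Step 1. A system for two chambers.} For $c>0$ and $\mathbf m=(v_+,v_-,q_+,q_-)$ with $v_+>v_->0$, let $\mathcal F(\mathbf m)\in\R^4$ have the components
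\[
g(v_\pm,q_\pm)\mp c(v_+-v_-),\qquad f(v_\pm,q_\pm)\mp cj,\qquad\text{where } j=k\,\frac{(v_+-v_-)(q_+-q_-)}{v_+^k-v_-^k}.
\]
With $v_-=c\rho$, the equation $\mathcal F=0$ is equivalent to
\begin{align*}
v_+(q_+-1)&=c(v_+-c\rho), & \rho(1-q_-)&=v_+-c\rho,\\
f(v_+,q_+)&=cj, & q_-\big(k-a-q_-(k-ac\rho)\big)&=c^k\rho^{k-1}j .
\end{align*}
These equations and their derivatives in $(v_+,\rho,q_+,q_-)$ are continuous up to $c=0$. At $c=0$ they have the solution $(1,1,1,0)$. There $j=k$, and the Jacobian determinant is $\pm a(k-a)\ne0$. By the implicit function theorem, for small $c>0$ there is a zero $\mathbf m^*$ of $\mathcal F$ with $\mathcal F'(\mathbf m^*)$ invertible, and $\mathbf m^*\to(1,0,1,0)$ as $c\to0$. Since $k>a$, the last equation shows that $q_-^*>0$. We fix such a small $c$.

\smallskip
{\it Step 2. The domain.} For small $\eta>0$ consider the smooth domain
\[
D=\{(x_1,x')\in\R\times\R^{N-1}:\ |x'|^2<(x_1^2+\eta^2)(1-x_1^2)\},\qquad D_\pm=D\cap\{\pm x_1>0\}.
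\]
Multiplying $x'$ by $(x_1+\eta)/\sqrt{x_1^2+\eta^2}$ maps $D_+$ onto the convex set $\{0<x_1<1,\ |x'|<(x_1+\eta)\sqrt{1-x_1^2}\}$. The derivatives of this map and of its inverse are bounded uniformly in $\eta$. Hence the Poincar\'e and Sobolev inequalities hold on $D_\pm$ with uniform constants (see \cite[Section 7.8]{GT}), and the Sobolev inequality holds uniformly on $D$.

Let $\lambda_\eta>0$ be the least Neumann eigenvalue of $-\Delta$ on $D$ among functions odd in $x_1$. The odd test function equal to $\ln(1+x_1/\eta)/\ln(1/\eta)$ on $D_+$ shows that $\lambda_\eta\to0$ as $\eta\to0$. By Poincar\'e's inequality, an eigenfunction $\varphi$ can be normalized to have mean $\pm1$ on $D_\pm$, and then $\|\varphi\mp1\|_{L^2(D_\pm)}\to0$. Put $d=2c/\lambda_\eta$, so that $d\to\infty$ and
\begin{equation}
\label{phi-eq}
d\int_D\nabla\varphi\cdot\nabla\psi=2c\int_D\varphi\psi\quad\text{for all }\psi\in H^1(D).
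\end{equation}
We take $\O=d^{-1/2}D$. We then have to solve \eqref{vq-eq} on $D$, with the left sides multiplied by $d$. Below, a pair of numbers $w_\pm$ is identified with the function equal to $w_\pm$ on $D_\pm$.

\smallskip
{\it Step 3. A linear problem.} Let $\sigma>0$ and $h$ be functions on $D$, and suppose that $\sigma$, $1/\sigma$, $|h|$ and $|w_\pm|$ are bounded independently of $\eta$. Let $w$ be the minimizer of $\int_D(\frac d2\sigma|\nabla w|^2-hw)$ among functions with means $w_\pm$ on $D_\pm$. There are unique multipliers $\gamma_\pm$ such that
\begin{equation}
\label{linear-eq}
d\int_D\sigma\nabla w\cdot\nabla\psi=\int_D(h-\gamma_\pm)\psi\quad\text{for all }\psi\in H^1(D).
\end{equation}
Comparison with $\frac12(w_++w_-)+\frac12(w_+-w_-)\varphi$ gives $d\int_D|\nabla w|^2\le C$. Taking $\psi=1$ and $\psi=\varphi$ then gives $|\gamma_\pm|\le C$. Consequently,
\begin{equation}
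\label{linear-est}
\|w-w_\pm\|_{L^2(D)}\le Cd^{-1/2},\qquad \min\{w_+,w_-\}-Cd^{-1/2}\le w\le\max\{w_+,w_-\}+Cd^{-1/2}.
\end{equation}
The first estimate is Poincar\'e's inequality. The second follows from the first and from Moser's bound
\[
\sup_D(w-M)_+\le C\big(\|(w-M)_+\|_{L^2(D)}+d^{-1}\|h-\gamma_\pm\|_{L^\infty(D)}\big),\qquad M\in\R,
\]
applied to $w$ and to $-w$. Its constant depends only on the bounds for $\sigma$, on $|D|$ and on the Sobolev constant (see the proof of \cite[Theorem 8.15]{GT}).

\smallskip
{\it Step 4. A fixed point.} Let $\mathcal R\subset(0,\infty)^2$ be a compact rectangle with the two points $(v^*_\pm,q^*_\pm)$ in its interior, and let $\Pi$ be the nearest point projection onto $\mathcal R$. Choose a closed ball $B$ about $\mathbf m^*$, of radius $\varrho$, so small that for all $\mathbf m\in B$ the points $(v_\pm,q_\pm)$ are interior to $\mathcal R$, $v_+>v_-$, and
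\begin{equation}
\label{newton}
|\mathbf m-\mathbf m^*-\mathcal F'(\mathbf m^*)^{-1}\mathcal F(\mathbf m)|\le\varrho/2 .
\end{equation}
Let $\mathcal K$ be the product of $B$ with the closed ball of radius $d^{-1/4}$ in $L^2(D)^2$. Given $(\mathbf m,\tilde v,\tilde q)\in\mathcal K$, let $\tilde g$ and $\tilde f$ be the values of $g$ and $f$ at $\Pi(v_\pm+\tilde v,q_\pm+\tilde q)$. First solve \eqref{linear-eq} with the data $(\sigma,h,w_\pm)=(1,\tilde g,v_\pm)$, obtaining $v$ and multipliers $\alpha_\pm$. Then solve it with the data $(v^{1-k},\tilde f,q_\pm)$, obtaining $q$ and multipliers $\beta_\pm$. By \eqref{linear-est}, for small $\eta$ this is legitimate and $(v,q)$ takes its values in $\mathcal R$.

Test the equation for $v$ with $1$, $\varphi$ and $q$, and the equation for $q$ with $1$ and $v^k$. Using \eqref{phi-eq}, we get
\begin{gather*}
\int_D(\tilde g-\alpha_\pm)=0,\qquad \int_D(\tilde g-\alpha_\pm)\varphi=2c\int_Dv\varphi,\\
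\int_D(\tilde f-\beta_\pm)=0,\qquad \int_D(\tilde f-\beta_\pm)v^k=kd\int_D\nabla q\cdot\nabla v=k\int_D(\tilde g-\alpha_\pm)q .
\end{gather*}
Up to errors $o(1)$ in $L^2(D)$, the functions $\tilde g$, $\tilde f$, $v$, $v^k$, $q$, $\varphi$ are equal to $g(v_\pm,q_\pm)$, $f(v_\pm,q_\pm)$, $v_\pm$, $v_\pm^k$, $q_\pm$, $\pm1$. The four identities therefore say that
\[
\mathbf n:=(\alpha_+,\alpha_-,\beta_+,\beta_-)=\mathcal F(\mathbf m)+o(1)\quad\text{as }\eta\to0,\ \text{uniformly on }\mathcal K .
\]
By \eqref{linear-est} and \eqref{newton}, for small $\eta$ the map
\[
(\mathbf m,\tilde v,\tilde q)\mapsto\big(\mathbf m-\mathcal F'(\mathbf m^*)^{-1}\mathbf n,\ v-v_\pm,\ q-q_\pm\big)
\]
sends $\mathcal K$ into itself. It is continuous, and it is compact because $v$ and $q$ are bounded in $H^1(D)$. By Schauder's theorem it has a fixed point. There $\mathbf n=0$, $\tilde g=g(v,q)$ and $\tilde f=f(v,q)$. So $(v,q)$ gives a positive weak solution of \eqref{vq-eq} on $\O$, which is classical by elliptic regularity. The means of $u=vq$ on $D_\pm$ are $v_\pm q_\pm+o(1)$. They are as close to $1$ and $0$ as we wish if $c$, $\varrho$ and $\eta$ are chosen small, in this order.
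\end{proof}

\begin{proof}[Proof of Theorem \ref{existence-thm}(2)]
Here $k>a\ge200$. With $z=v'/v$ and $\lambda=q'/q$, system \eqref{vq-eq} reads
\begin{equation}
\label{ode}
z'=1-z^2-q,\qquad \lambda'=\lambda\big((k-1)z-\lambda\big)+k-a-q(k-av).
\end{equation}
We prescribe $z(0)=\lambda(0)=0$, $q(0)=q_0$ and $v(0)=v_0$. The number $q_0>0$ will be small and fixed, and $v_0>0$ is the shooting parameter. For small $q_0$ we have $z'(0),\lambda'(0)>0$. Let $(0,\ell)$ be the maximal interval on which the solution exists and $z,\lambda>0$. On it $z<1$, and $u,v,q$ increase. Integration of the equation for $u$ gives
\begin{equation}
\label{flux}
\lambda=kz-\frac{aI}u,\qquad I(x)=\int_0^xu(1-u).
\end{equation}
Since $z>0$, we have $\int_0^xu\le\int_0^xv\le v_0e^x$, and so $\lambda\le k+av_0e^x$. Thus the solution does not blow up at a finite $\ell$. If $\ell=\infty$, the equation for $z$ forces $q\le1$. Then $v$ is convex and tends to infinity, so eventually $\lambda'\ge1-\lambda^2$. This gives $q\to\infty$, a contradiction. Hence $\ell<\infty$ and $z(\ell)\lambda(\ell)=0$. It suffices to show that the disjoint sets
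\[
\mathcal A=\{v_0>0:\ z(\ell)>0\},\qquad \mathcal B=\{v_0>0:\ \lambda(\ell)>0\}
\]
are open and nonempty. Then some $v_0$ lies in neither, and it gives the required solution on $(0,\ell)$.

\smallskip
{\it Claim. For small $q_0$ there is $X_1$, independent of $v_0$, with the following property. If $x_*\in(0,\ell]$, $I\ge0$ on $[0,x_*]$ and $q(x_*)\le k/9$, then $\lambda(x_*)>0$ and $x_*\le X_1$.}

By \eqref{flux}, $q\le q_0e^{kx}$ on $[0,x_*]$. Given $X_0$, we can therefore choose $q_0$ so small that
\[
z'\ge0.99-z^2,\qquad \lambda'\ge\lambda\big((k-1)z-\lambda\big)+\tfrac12(k-a)\qquad\text{on }[0,\min\{X_0,x_*\}].
\]
If $x_*\le X_0$, this gives $\lambda(x_*)>0$. Put $\lambda_0=(k-1)/2$. We fix $X_0$, depending only on $a$ and $k$, so large that these inequalities imply $z(X_0)\ge0.99$ and $\lambda(X_0)>\lambda_0$ when $x_*\ge X_0$. Beyond $X_0$, as long as $\lambda\ge\lambda_0$, the inequality $z'\ge-q$ gives $z\ge0.99-q/\lambda_0$. At a first point of $[X_0,x_*]$ with $\lambda=\lambda_0$ we would have
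\[
\lambda'\ge0.98\lambda_0^2-(2k-1)q\ge0.245(k-1)^2-\tfrac29k^2>0,
\]
which is impossible. So $\lambda>\lambda_0$ on $[X_0,x_*]$, and $q_0e^{\lambda_0(x_*-X_0)}\le k/9$. The claim follows.

\smallskip
If $v_0>1/q_0$, then $u>1$ and $I(\ell)<0$, so $v_0\in\mathcal B$ by \eqref{flux}. For any $v_0\in\mathcal B$ we have $\int_0^\ell v(1-q)=v'(\ell)=0$. Hence $q(\ell)>1$ and $z'(\ell)<0$. The zero of $z$ is transversal, and $\mathcal B$ is open.

Next, suppose that $v_0$ is small and $z(\ell)=0$. Then $I(\ell)\le0$, so $u(x_1)=1$ for some $x_1<\ell$. On $[0,x_1]$ we have $I\ge0$, and hence $u'\le\chi u$. Thus $x_1>X_1+2$ if $v_0$ is small enough. By the claim, $q>k/9$ and $z'<-1$ on $[X_1+1,X_1+2]$. This contradicts $0<z<1$. So $\mathcal A$ contains all small $v_0$.

Finally, let $v_0\in\mathcal A$. Then $\lambda(\ell)=0$ and $I(\ell)>0$. Since $u$ increases, $I\ge0$ on $[0,\ell]$, and the claim gives $q(\ell)>k/9$. If $u(\ell)>1$, let $u(x_1)=1$. By \eqref{flux} and $u'\le\chi u$,
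\[
\frac ka\ge I(x_1)\ge\int_{x_1}^\ell u(u-1)\ge\frac{(u(\ell)-1)^2}{2\chi}.
\]
In any case, $u(\ell)\le1+(k+1)/10<k/9$. Thus $v(\ell)<1<q(\ell)$, and at $x=\ell$
\[
\lambda'=(k-a)(1-q)-aq(1-v)<0 .
\]
The zero of $\lambda$ is transversal, and $\mathcal A$ is open.
\end{proof}

\section{Global stability up to the first bifurcation value on short intervals}

In this section, $\tau=0$, $\O=(0,L)$, and $\chi^*$ is given by \eqref{chi-star}.

\begin{theorem}[Global stability up to $\chi^*$]
\label{short-thm}
Let $aL^2\le1$, $\mu L^2\le1$ and $0<\chi\le\chi^*$. Then every positive solution of \eqref{main-eq} is global and converges uniformly to $(u_*,v_*)$.
\end{theorem}

\begin{remark}
The range of $\chi$ is optimal, because $(u_*,v_*)$ is unstable for $\chi>\chi^*$ by \cite[Theorem 2.1]{KSX}. Some restriction on $L$ is necessary, by Theorem \ref{existence-thm}(2) and \eqref{chi-star}, or by the subcritical examples in \cite{KSX}.
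\end{remark}

We divide $(u,v)$ by $(u_*,v_*)$ and rescale the interval to $(0,\pi)$. With $\alpha=aL^2/\pi^2$ and $m=\mu L^2/\pi^2$, the system becomes
\begin{equation}
\label{short-eq}
u_t=u_{xx}-\chi(uz)_x+\alpha u(1-u),\qquad v_{xx}=m(v-u),
\end{equation}
where
\[
\alpha,\ m\le\pi^{-2}<0.1014,\qquad \chi^*=\frac{(1+\alpha)(1+m)}m .
\]
Put $\zeta=z/m$. Then $\zeta_x=1-m\zeta^2-q$ and $\zeta(0)=\zeta(\pi)=0$. Comparison from both endpoints gives $m\zeta^2<1$. Thus
\begin{equation}
\label{zeta-eq}
\zeta_x=(1-m\zeta^2)(1-Q),\qquad Q:=\frac q{1-m\zeta^2}>0 .
\end{equation}
At a fixed time we set
\begin{gather*}
X=\av{\zeta^2},\qquad A=\max|\zeta|,\qquad J=\av{(1-m\zeta^2)(Q-1)\ln Q},\\
Z=(1+m)^2X,\qquad \delta=3m^2A^2<1 .
\end{gather*}
The theorem will follow from two inequalities. Both have to be sharp to leading order at constant $u$, because the linearization at $\chi=\chi^*$ has a kernel.

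\begin{lemma}
\label{variance-lm}
$\displaystyle\av{(u-1)^2}\ge\frac{Z(1-\delta)}{1+Z}$.
\end{lemma}

\begin{proof}
Let $M=\av u=\av v$ and $V=\av{(u/M-1)^2}$. Then
\[
\av{(u-1)^2}=M^2(1+V)-2M+1\ge\frac V{1+V},
\]
so it suffices to prove that $V\ge Z(1-\delta)$. The function $w=v/M-1$ has mean zero, and $m^2V=\av{(mw-w_{xx})^2}$. For $n\ge1$,
\[
(n^2+m)^2-(1+m)^2n^2=(n^2-1)(n^2-m^2)\ge(n^2-1)^2 .
\]
Expanding $w$ in cosines, we get $m^2V\ge(1+m)^2\av{w_x^2}+\av{(w+w_{xx})^2}$. Now $w_x=(1+w)z$, and integration by parts gives $\av{w_{xx}z^2}=\frac23\av{(1+w)z^4}$. Hence
\[
\av{w_x^2}\ge\av{z^2}+2\av{wz^2}=\av{z^2}+2\av{(w+w_{xx})z^2}-\tfrac43\av{(1+w)z^4}.
\]
The Green function of the equation for $v$ gives $1+w\le\pi\sqrt m\coth(\pi\sqrt m)\le\coth1<1.32$. By Young's inequality and $(1+m)^2+1.76<3$, we conclude that
\[
m^2V\ge(1+m)^2\big(\av{z^2}-3\av{z^4}\big)\ge m^2Z(1-\delta).\qedhere
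\]
\end{proof}

\begin{lemma}
\label{wirtinger-lm}
$\displaystyle J-X\ge0.113\,(1+m)X\,\frac{Z+\delta}{1+Z}$.
\end{lemma}

\begin{proof}
We may assume that $X>0$ and, after reflecting $x$, that $\zeta(x_0)=A$ for some $x_0$. The function $(Q-1)\ln Q$ is convex. Its tangent at $Q=e^{2\beta}$ gives
\begin{equation}
\label{tangent}
(Q-1)\ln Q\ge P(\beta)(Q-1)-4\sinh^2\beta,\qquad P(\beta)=2\beta+1-e^{-2\beta}.
\end{equation}
Note that $P(\beta)-P(-\beta)=8\Phi(\sinh\beta)$, where $\Phi(\sigma)=\int_0^\sigma\sqrt{1+t^2}\,dt$. For $\kappa>0$ and $|\zeta|\le A$ define
\[
\sigma(\zeta)=\frac\kappa2\sqrt{A^2-\zeta^2},\qquad \sinh\beta(\zeta)=\frac{\sigma(\zeta)}{\sqrt{1-m\zeta^2}} .
\]
Use \eqref{tangent} with $-\beta(\zeta(x))$ on $(0,x_0)$ and with $\beta(\zeta(x))$ on $(x_0,\pi)$. Multiply by $1-m\zeta^2$ and integrate. By \eqref{zeta-eq},
\[
J\ge\frac8\pi\int_0^A\Phi(\sinh\beta(\zeta))\,d\zeta-\kappa^2(A^2-X).
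\]
Since $\Phi'\ge1$, we have $\Phi(\sinh\beta)\ge\Phi(\sigma)+\frac m2\zeta^2\sigma$. Substituting $\zeta=A\sin\phi$ and writing $S=\kappa^2A^2/4$, we obtain
\begin{equation}
\label{J-est}
J\ge\kappa A^2\Big(1+h(S)+\frac{mA^2}8\Big)-\kappa^2(A^2-X),\qquad
1+h(S):=\frac4\pi\int_0^{\pi/2}\frac{\Phi(\sqrt S\cos\phi)}{\sqrt S}\cos\phi\,d\phi .
\end{equation}
The function $h$ increases, because $\Phi(\sigma)/\sigma$ does. From $\Phi(\sigma)\ge\sigma+\sigma^3/6-\sigma^5/40$ we get $h(S)\ge S/8-S^2/64$. Using this for $S\le4$ and monotonicity for $S\ge4$, we find
\[
2h(S)\ge\frac S{4+2S}\quad\text{for all }S>0 .
\]

Let $\vartheta=A^2/X>1$ and $T=\vartheta^2/(4(\vartheta-1))\ge1$, and choose $\kappa=\vartheta/(2(\vartheta-1))$. Then $S=T^2X/\vartheta$, and \eqref{J-est} gives
\[
\frac JX\ge T\Big(1+\frac S{4+2S}+\frac{m\vartheta X}4\Big).
\]
If $T\ge9/8$, we are done, since $0.113(1+m)<1/8$ and $\delta<1$. Otherwise $3/2<\vartheta<3$ and $S\le X$, so that
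\[
\frac JX-1\ge\frac X{1+X}\Big(\frac{T^3}{4\vartheta}+\frac{m\vartheta}4\Big).
\]
On the other hand, since $m<0.1014$,
\begin{align*}
0.113(1+m)\frac{Z+\delta}{1+Z}&\le\frac{0.113X}{1+X}\big((1+m)^3+3(1+m)m^2\vartheta\big)\\
&\le\frac X{1+X}\big(0.113+0.376m+0.039m\vartheta\big).
\end{align*}
It remains to check that
\begin{equation}
\label{final-ineq}
\frac{T^3}{4\vartheta}=\frac{\vartheta^5}{256(\vartheta-1)^3}\ge0.113+m(0.376-0.211\vartheta).
\end{equation}
The left side is least at $\vartheta=5/2$, where it equals $3125/27648>0.113$. This proves \eqref{final-ineq} for $\vartheta\ge1.8$, since the last term is then negative. For $1.5<\vartheta<1.8$, the left side is at least $1/(4\vartheta)>0.138$ and the right side is less than $0.12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{short-thm}]
The solution is global by Lemma \ref{exist-lm}. Let $H=\av{u-1-\ln u}\ge0$. By \eqref{short-eq},
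\[
-H'=\av{\xi^2}-\chi m\av{\xi\zeta}+\alpha\av{(u-1)^2}.
\]
Write $\ln u=\ln v+\ln(1-m\zeta^2)+\ln Q$. The middle term contributes nothing to $\av{\xi\zeta}$, because $\zeta$ vanishes at both endpoints. Integrating the last term by parts and using \eqref{zeta-eq}, we get
\[
\av{\xi\zeta}=mX+J\ge0 .
\]
Moreover, $\av{\xi^2}\ge2(1+m)\av{\xi\zeta}-Z$ and $\chi m\le(1+\alpha)(1+m)$. Hence
\[
-H'\ge(1-\alpha)(1+m)(J-X)+\alpha\big(\av{(u-1)^2}-Z\big).
\]
Put $K=Z(Z+\delta)/(1+Z)$. By Lemma \ref{wirtinger-lm},
\[
-H'\ge\big(0.113(1-\alpha)-\alpha\big)K+\alpha\big(\av{(u-1)^2}-Z+K\big).
\]
The coefficient of the first term is positive, since $\alpha<0.1014$. The second term is nonnegative by Lemma \ref{variance-lm}. So both terms are integrable on $(1,\infty)$. Since $Z$ is bounded, we have $Z^2\le CK$. It follows that $\int_t^{t+1}\av{(u-1)^2}\to0$ as $t\to\infty$. Finally $\|v-1\|_{H^2}\le C\|u-1\|_2$, and Lemma \ref{uniform-lm}, after rescaling, gives uniform convergence.
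\end{proof}

\end{document}
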